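\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,hyperref}

\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fPV}{f^{\rm PV}_{\rm vac}}
\newcommand{\fEH}{f_{\rm vac}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Sharp bounds for the magnetic Euler-Heisenberg energy]{Sharp conditions and optimal error bounds for the magnetic Euler-Heisenberg energy}
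\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravejat, Lewin and S\'er\'e derived the Euler-Heisenberg functional from the Pauli-Villars-regulated Dirac vacuum in a slowly varying field $B(\eps x)$, with an error $O(\eps)$, for a class of bounded regular fields. We bound the difference between the two energies by a modulus of continuity of $B$, uniformly in the strength of the field.

As a result, the limit holds for all $B\in L^2+L^{3/2}$. The exponent $3/2$ is sharp, and finiteness of the limiting energy is not enough, which answers a question of these authors in the negative. For $B\in H^1$ the error is $O(\eps^2)$, and this order is optimal. We also remove the ultraviolet cut-off: the renormalized energy converges to the original Euler-Heisenberg functional for every square-integrable field for which it is finite.
\end{abstract}

\maketitle
\tableofcontents

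\section{Introduction}

A magnetic field $B$ polarizes the Dirac vacuum, and the resulting energy is a nonlinear and nonlocal functional of $B$. In applications one replaces it by $\int\fEH(|B(x)|)\,dx$, where
\begin{equation}\label{eq:EH}
\fEH(b)=\frac1{8\pi^2}\int_0^\infty e^{-sm^2}\Big(sb\coth(sb)-1-\frac{s^2b^2}3\Big)\frac{ds}{s^3}
\end{equation}
is the energy density found by Heisenberg and Euler~\cite{HE} for a constant field. Here $m>0$ is the electron mass, $\hbar=c=1$, and the charge is absorbed in $B$. All magnetic fields in this paper are real and divergence-free, and there is no electric field.

The first proof of this approximation is due to Gravejat, Lewin and S\'er\'e~\cite{GLS}. They considered the Pauli-Villars-regulated energy $\cF$ constructed in~\cite{GHLS} and the fields $B_\eps(x):=B(\eps x)$. For continuous $B\in L^1\cap L^\infty$ with $\nabla B\in L^1\cap L^6$, they showed that
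\begin{equation}\label{eq:GLS}
\eps^3\cF(B_\eps)=\int_{\R^3}\fPV(|B|)+O(\eps),
\end{equation}
where $\fPV$ is a regulated version of~\eqref{eq:EH}. Morellini~\cite{Mor} later obtained the corresponding limit at positive temperature. Two problems were raised in~\cite{GLS}. The first (Remark~3 there) is whether convergence holds as soon as the integral in~\eqref{eq:GLS} is finite. The second (Section~2.3 there) is to reach $\fEH$ itself, by renormalizing while $\eps\to0$.

We settle both problems and find the true size of the error in~\eqref{eq:GLS}. The positive results come from one non-asymptotic inequality. A special case of it is
\begin{equation}\label{eq:intro}
\boxed{\Big|\cF(B)-\int_{\R^3}\fPV(|B|)\Big|\le\frac{C}{m^2}\int_{\R^3}|\nabla B|^2}
\end{equation}
for all $B\in H^1$. The constant $C$ is universal. In particular it depends neither on the size of $B$ nor on the cut-off.

Semi-classical limits of the Pauli operator in strong fields have been much studied for sums of negative eigenvalues; see for instance~\cite{LSY,Erd,ES}. It is known from that work that the zero modes of Loss and Yau~\cite{LY} obstruct bounds which are linear in $|B|$, and that the power $|B|^{3/2}$ appears instead. The same mechanism is behind our negative answer to the first problem. Gradient corrections to~\eqref{eq:EH} have been computed formally in the Physics literature~\cite{GS}, and the strong coupling limit was studied by Fry~\cite{Fry}.

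The next section contains the statements. The proofs occupy Sections~\ref{sec:proof} to~\ref{sec:counter}.

\section{Main results}

\subsection{The regulated vacuum energy}

Let $m=m_0<m_1<m_2$ and $c_0=1$, and define $c_1,c_2$ by $\sum_jc_j=\sum_jc_jm_j^2=0$. Set
\[
w(s):=\sum_{j=0}^2c_je^{-sm_j^2},\qquad \log\Lambda:=-\sum_{j=0}^2c_j\log m_j=\frac12\int_0^\infty w(s)\frac{ds}s.
\]
Then $w(s)=O(s^2)$ at the origin. With $\alpha_j=m_j^2-m^2$ we have
\[
e^{sm^2}w(s)=1-e^{-s\alpha_1}-\alpha_1\frac{e^{-s\alpha_1}-e^{-s\alpha_2}}{\alpha_2-\alpha_1}\ge1-(1+s\alpha_1)e^{-s\alpha_1},
\]
so that
\begin{equation}\label{eq:w}
0<w(s)\le e^{-sm^2},\qquad w(s)\to e^{-sm^2}\quad\text{as }m_1\to\infty.
\end{equation}
The regulated energy and its local counterpart are
\begin{gather*}
\cF(B)=\frac12\tr\sum_{j=0}^2c_j\big(|D_{m_j,0}|-|D_{m_j,A}|\big),\\
\fPV(b)=\frac1{8\pi^2}\int_0^\infty w(s)\big(sb\coth(sb)-1\big)\frac{ds}{s^3},
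\end{gather*}
where $D_{m,A}$ is the Dirac operator of mass $m$ and $B=\curl A$. The function $\fPV$ is quadratic at the origin and grows linearly at infinity.

By~\cite[Thm.~2.1]{GHLS}, the functional $\cF$, first defined for integrable potentials in Coulomb gauge, extends continuously to all $B\in L^2$. Moreover
\begin{equation}\label{eq:GHLS}
\Big|\cF(B)-\frac1{8\pi}\int M(k)|\widehat B(k)|^2dk\Big|\le C\sum_j|c_j|\Big(\frac{\|B\|_2^4}{m_j}+\frac{\|B\|_2^6}{m_j^2}\Big),
\end{equation}
with $C$ universal and
\[
M(k)=-\frac2\pi\sum_jc_j\int_0^1u(1-u)\log\big(m_j^2+u(1-u)|k|^2\big)du\le M(0)=\frac{2\log\Lambda}{3\pi}.
\]

To discuss fields of infinite energy we need a larger domain. Let $\cY$ be the Banach space of magnetic fields with
\[
\|B\|_\cY^2:=\sum_{n\in\Z^3}\|B\|^2_{L^{3/2}(n+[0,1)^3)}<\infty.
\]
It is stable under dilations. Let $\D_A:=\sigma\cdot(p-A)$ on $L^2(\R^3,\C^2)$, where $p=-i\nabla$, so that $\D_A^2$ is the Pauli operator. For a real even Schwartz function $g$, we denote by $\varrho_g[B]$ the density of the locally trace-class operator $g(\D_A)-g(\D_0)$. We put $I_g(B):=\int\varrho_g[B]$ and $g_s(\lambda):=e^{-s\lambda^2}$.

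\begin{prop}[Extension of the energy]\label{prop:ext}
For $B\in\cY$ we have $\varrho_g[B]\in L^1(\R^3)$. The absolutely convergent integral
\begin{equation}\label{eq:F}
\cF(B)=\frac1{2\sqrt\pi}\int_0^\infty w(s)\,I_{g_s}(B)\,\frac{ds}{s^{3/2}}
\end{equation}
defines the unique continuous extension of $\cF$ to $\cY$.
\end{prop}

\subsection{The Euler-Heisenberg limit}

Let $\Phi(t):=\min(t^2,t^{3/2})$. Let $\cX\subset\cY$ be the set of fields with $\int\Phi(|B|)<\infty$, that is, of magnetic fields in $L^2+L^{3/2}$. We measure their variation by
\[
\Omega_r(B):=\sup_{|y|\le r}\int_{\R^3}\Phi\big(|B(x+y)-B(x)|\big)\,dx .
\]

\begin{theorem}[Euler-Heisenberg limit]\label{thm:main}
There is a constant $C$, depending only on the masses, such that for all $B\in\cX$ and $\eps>0$
\begin{equation}\label{eq:main}
\Big|\eps^3\cF(B_\eps)-\int_{\R^3}\fPV(|B|)\Big|\le C\,\Omega_\eps(B).
\end{equation}
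The right side tends to $0$ with $\eps$ for every $B\in\cX$, and it is at most $C\eps^2\|\nabla B\|_2^2$ for $B\in H^1$.
\end{theorem}

The convergence thus holds on the whole energy space $L^2$. The fields in~\eqref{eq:GLS} belong to $H^1$, so the error there is in fact $O(\eps^2)$. The next two theorems show that neither the exponent $3/2$ nor the order $\eps^2$ can be improved.

\begin{theorem}[Failure below $L^{3/2}$]\label{thm:counter}
Let $\Psi\ge0$ be continuous on $[0,\infty)$, with $\Psi(0)=0$ and $\Psi(t)=o(t^{3/2})$ at infinity. There is a smooth field $B\in\cY$ such that
\[
\int_{\R^3}\Psi(|B|)<\infty\qquad\text{and}\qquad\limsup_{\eps\to0}\eps^3\cF(B_\eps)=+\infty.
\]
\end{theorem}

The choice $\Psi=\fPV$ disproves the statement proposed in~\cite[Rem.~3]{GLS}. With $\Psi(t)=t+t^{3/2}/\log(2+t)$, the field even lies in every $L^q$ with $1\le q<3/2$. Note that $\cF(B_\eps)$ is finite for each $\eps$.

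\begin{theorem}[Gradient correction]\label{thm:grad}
There is a bounded continuous family $(q_{B_0})_{B_0\in\R^3}$ of quadratic forms on traceless $3\times3$ matrices such that, for all $B\in H^1$,
\[
\eps^3\cF(B_\eps)=\int_{\R^3}\fPV(|B|)+\eps^2\int_{\R^3}q_{B(x)}\big(\nabla B(x)\big)\,dx+o(\eps^2).
\]
Moreover $\int q_0(\nabla B)=-(120\pi^2)^{-1}\big(\sum_jc_jm_j^{-2}\big)\|\nabla B\|_2^2$.
\end{theorem}

Since $\sum_jc_jm_j^{-2}=\int_0^\infty w>0$, the term of order $\eps^2$ is nonzero for the field $tB$ whenever $B\ne0$ and $t\neq0$ is small. We do not compute $q_{B_0}$ in closed form for $B_0\neq0$.

\subsection{Removing the cut-off}

Charge renormalization subtracts a multiple of the Maxwell energy from $\cF$. For $B\in L^2$ we set
\[
\cF_\Lambda(B):=\cF(B)-\frac{\log\Lambda}{12\pi^2}\|B\|_2^2,\qquad \mathcal L_\eps(B):=\int_{\R^3}\log\Big(1+\frac{\eps^2|k|^2}{m^2}\Big)|\widehat B(k)|^2dk.
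\]

\begin{theorem}[Renormalized limit]\label{thm:ren}
There is a universal constant $C$ such that, for all $B\in L^2$, all $\eps>0$ and all masses,
\begin{equation}\label{eq:unif}
\Big|\eps^3\cF(B_\eps)-\int_{\R^3}\fPV(|B|)\Big|\le C\mathcal L_\eps(B).
\end{equation}
If $\mathcal L_1(B)<\infty$, then $\fEH(|B|)\in L^1$, the limit $\cF_{\rm ren}(B):=\lim_{m_1\to\infty}\cF_\Lambda(B)$ exists, and
\begin{equation}\label{eq:ren}
\boxed{\Big|\eps^3\cF_{\rm ren}(B_\eps)-\int_{\R^3}\fEH(|B|)\Big|\le C\mathcal L_\eps(B)\underset{\eps\to0}\longrightarrow0.}
\end{equation}
In addition, $\eps^3\cF_\Lambda(B_\eps)\to\int\fEH(|B|)$ when $\eps\to0$ and $m_1\to\infty$ at arbitrary relative speeds.
\end{theorem}

Inequality~\eqref{eq:intro} follows from~\eqref{eq:unif}. The hypothesis $\mathcal L_1(B)<\infty$ is necessary. Indeed, let $m_1\to\infty$ with $c_1,c_2$ bounded. Then $M(0)-M(k)\geq0$ tends to the Uehling function
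\[
\frac2\pi\int_0^1u(1-u)\log\big(1+u(1-u)|k|^2/m^2\big)du\asymp\log(1+|k|^2/m^2).
\]
By~\eqref{eq:GHLS} and Fatou's lemma, $\cF_\Lambda(B)\to-\infty$ if $\mathcal L_1(B)=\infty$. Applying~\eqref{eq:GHLS} to $tB$ with $t\to0$ also shows that the right side of~\eqref{eq:ren} is optimal up to the value of $C$.

The error in~\eqref{eq:ren} is quadratic in $B$, whereas $\fEH(b)\sim-b^2\log b/(24\pi^2)$ for large $b$. By dominated convergence (see Step~7), every $B\in L^2$ with $\mathcal L_1(B)<\infty$ therefore satisfies
\[
\lim_{t\to\infty}\frac{\cF_{\rm ren}(tB)}{t^2\log t}=-\frac{\|B\|_2^2}{24\pi^2}.
\]
Fry~\cite{Fry} obtained this law for a class of smooth fields without zero modes, under two unproved assumptions.

\subsection{A trace inequality}

For a constant field of strength $b$, the density $\varrho_g$ is a constant, which we call $e_g(b)$. In particular, by~\cite[Sec.~4]{GLS},
\[
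e_{g_s}(b)=\frac{sb\coth(sb)-1}{4(\pi s)^{3/2}}.
\]
Theorems~\ref{thm:main} and~\ref{thm:ren} rest on the following estimate for
\[
\cE_g(B):=I_g(B)-\int_{\R^3}e_g(|B(x)|)\,dx.
\]

\begin{theorem}[Local approximation of traces]\label{thm:trace}
For every real even Schwartz function $g$ there is a constant $C_g$ such that $|\cE_g(B)|\le C_g\,\Omega_1(B)$ for all $B\in\cX$.
\end{theorem}

This also applies to $g(\lambda)=\log(1+e^{-\sqrt{\lambda^2+m^2}/T})$, which describes the thermal contribution at temperature $T$.

As in~\cite{GLS}, we localize and compare with a constant field in a suitable gauge. We localize by finite speed of propagation, in the manner of~\cite{CGT}, which produces no error. The main difficulty is uniformity in the field strength $b$, because the lowest Landau band carries a density of states of order $b$. We decompose $g$ into derivatives $G'$, to which this band does not contribute when the field is constant. For a general field, a Ward identity expresses the density of $G'(\D_A)$ through the projection on the spin opposite to the field. This gains the missing factor $1/b$. The terms linear in the variation of $B$ then cancel by parity.

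\section{Proof of the positive results}\label{sec:proof}

We write $U_r$ for the ball of radius $r$ centered at $0$, and $\gS_q$ for the Schatten classes. We often use $\Phi(t_1+\dots+t_n)\le n^2\sum_i\Phi(t_i)$. Splitting a field $\beta$ according to whether $|\beta|\le1$ gives
\begin{equation}\label{eq:Phi}
\Phi\big(\|\beta\|_{L^{3/2}(U_5)}\big)\le C\int_{U_5}\Phi(|\beta|).
\end{equation}

\subsubsection*{Step 1: Densities}

A magnetic field in $L^{3/2}_{\rm loc}$ has a potential $A\in L^3_{\rm loc}$, unique up to a gradient. The following facts are standard~\cite{Che,Tha}. The operator $\D_A$ is essentially self-adjoint on $C_c^\infty$, its domain is contained in $H^1_{\rm loc}$, and $e^{it\D_A}$ propagates at speed at most one.

Let $R=(\D_A-z)^{-1}$. For $\eta\in C_c^\infty$, the operator $\eta R$ maps $L^2$ boundedly into $H^1$ functions with a fixed compact support. Hence $\eta R\in\gS_4$. If $\eta_1\in C_c^\infty$ equals $1$ near the support of $\eta$, then
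\begin{equation}\label{eq:comm}
\eta R=\eta R\,\big(\eta_1-i(\sigma\cdot\nabla\eta_1)R\big).
\end{equation}
Iterating, we see that $\eta$ times a product of at least four resolvents is a finite sum of terms
\begin{equation}\label{eq:four}
(\eta R)(\eta'R)(\eta''R)(\eta'''R)\times(\text{a possibly empty product of resolvents}),
\end{equation}
with matrix-valued functions $\eta',\eta'',\eta'''\in C_c^\infty$. In particular $\eta(\D_A-i)^{-4}$ is trace-class. Thus $\varrho_g[B]\in L^1_{\rm loc}$ is well defined, gauge invariant, and continuous with respect to $g$.

The density is covariant under translations and rotations. Time reversal maps $\D_A$ to $\D_{-A}$, and the reflection $x\mapsto-x$ maps it to $-\D_{-A(-\cdot)}$. Since $g$ is real and even,
\begin{equation}\label{eq:sym}
\varrho_g[-B]=\varrho_g[B],\qquad\varrho_g[B(-\cdot)](x)=\varrho_g[B](-x).
\end{equation}
With $B^{[\ell]}(x):=\ell^2B(\ell x)$, scaling gives
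\begin{equation}\label{eq:scale}
\varrho_{g(\ell\cdot)}[B](x)=\ell^{-3}\varrho_g[B^{[\ell]}](x/\ell).
\end{equation}
We also have
\begin{equation}\label{eq:scale2}
\begin{gathered}
\|B^{[\ell]}\|_\cY^2\le C(1+\ell)\|B\|_\cY^2,\qquad\int\Phi(|B^{[\ell]}|)\le(1+\ell)\int\Phi(|B|),\\
\Omega_1(B^{[\ell]})\le(1+\ell)^4\,\Omega_1(B).
\end{gathered}
\end{equation}
For the first bound, $\|B^{[\ell]}\|_\cY$ is the norm of $B$ computed with cubes of side $\ell$. One uses the superadditivity of $t^{4/3}$ if $\ell\le1$, and H\"older's inequality otherwise. The other two follow from $\Phi(\ell^2t)\le\ell^3\max(1,\ell)\Phi(t)$ and $\Omega_n\le n^3\Omega_1$ for $n\in\mathbb N$.

\subsubsection*{Step 2: Decomposition of the test function}

We call $\gamma$ \emph{admissible} if it is real and even and $\widehat\gamma$ is smooth and supported in $[-1,1]$. We write $\|\gamma\|_*$ for the $C^n$ norm of $\widehat\gamma$, with $n$ a sufficiently large universal integer. By finite speed of propagation and gauge invariance, the restriction of $\varrho_\gamma[B]$ to $U_1$ then depends only on the restriction of $B$ to $U_3$.

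Fix an even real $\theta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For $\ell\in2^\Z$ define $\gamma_\ell$ and $\gamma^0_\ell$ by
\[
\widehat{\gamma_\ell}(t)=\widehat g(\ell t)\big(\theta(t)-\theta(2t)\big),\qquad\widehat{\gamma^0_\ell}(t)=\widehat g(\ell t)\theta(t).
\]
For every $\ell_0\in2^\Z$ we have, in the Schwartz space,
\begin{equation}\label{eq:LP}
g(\lambda)=\ell_0\gamma^0_{\ell_0}(\ell_0\lambda)+\sum_{\ell>\ell_0}\ell\,\gamma_\ell(\ell\lambda).
\end{equation}
All these functions are admissible, and
\begin{equation}\label{eq:LP2}
\sup_{\ell\le1}\|\gamma_\ell^0\|_*\le C_g,\qquad\|\gamma_\ell\|_*\le C_g(1+\ell)^{-10}.
\end{equation}
Furthermore $\widehat{\gamma_\ell}$ vanishes on $[-\frac14,\frac14]$. Hence $\gamma_\ell$ is the derivative of a Schwartz function, whose relevant seminorms are controlled by $\|\gamma_\ell\|_*$.

\subsubsection*{Step 3: The local estimate}

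Let $\cW$ be the space of real vector fields $a\in W^{1,3/2}(\R^3)$ which vanish outside $U_4$, with norm $\|a\|_\cW=\|\nabla a\|_{3/2}$. The next proposition is the core of the paper. It is proved in Section~\ref{sec:local}.

\begin{prop}[Uniform local estimate]\label{prop:local}
Let $\chi$ be a real function with $|\chi|\le\1_{U_1}$, let $B_0\in\R^3$ and $A_0=B_0\times x/2$, and let $\gamma$ be a real Schwartz function. Assume that $B_0=0$, or that $\gamma=G'$ with $G$ Schwartz. Then
\[
h(a):=\tr\big(\chi\,\gamma(\D_{A_0+a})\1_{U_1}\big)
\]
is of class $C^2$ on $\cW$, and
\begin{align}
|h(a)|&\le C\big(1+\|a\|_\cW^{3/2}\big)&&\text{for all }a,\label{eq:large}\\
\|h'(a)\|+\|h''(a)\|&\le C&&\text{for }\|a\|_\cW\le\delta_0.\label{eq:small}
\end{align}
Here $\delta_0>0$ is universal and $C$ is a fixed Schwartz seminorm of $\gamma$, respectively of $G$. In particular $C$ does not depend on $B_0$ or $\chi$.
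\end{prop}

Let $\cZ$ be the space of divergence-free fields in $L^{3/2}(U_4)$. In Appendix~\ref{sec:app} we construct a bounded linear map $\mathsf a:L^{3/2}(U_4,\R^3)\to\cW$ such that $\curl\mathsf a\beta=\beta$ on $U_3$ whenever $\beta\in\cZ$. For admissible $\gamma$, the quantity $r(B):=\int\chi\varrho_\gamma[B]$ can be viewed as a function on $\cZ$. By Step~2, $r(B_0+\beta)=h(\mathsf a\beta)$ up to an additive constant.

Hence $r$ is $C^2$. We use Taylor's formula and~\eqref{eq:small} for small $\beta$, and~\eqref{eq:large} otherwise, to obtain
\begin{equation}\label{eq:taylor}
\begin{gathered}
\|r'(B_0)\|+\|r''(B_0)\|\le C\|\gamma\|_*,\\
|r(B_0+\beta)-r(B_0)-r'(B_0)\beta|\le C\|\gamma\|_*\,\Phi(\|\beta\|_\cZ).
\end{gathered}
\end{equation}
This holds for $B_0=0$ and any admissible $\gamma$. It holds for every $B_0$ if $\widehat\gamma$ vanishes on $[-\frac14,\frac14]$.

\subsubsection*{Step 4: Proof of Proposition~\ref{prop:ext}}

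We have $r(0)=0$, and $r'(0)=0$ by~\eqref{eq:sym}. Choosing for $\chi$ the sign of the density in~\eqref{eq:taylor}, we get for admissible $\gamma$
\begin{equation}\label{eq:apriori}
\int_{x+U_1}|\varrho_\gamma[B]|\le C\|\gamma\|_*\,\Phi\big(\|B\|_{L^{3/2}(x+U_4)}\big).
\end{equation}
We integrate over $x$ and use~\eqref{eq:Phi}. This gives
\begin{equation}\label{eq:apriori2}
\|\varrho_\gamma[B]\|_1\le C\|\gamma\|_*\min\Big(\|B\|_\cY^2,\int\Phi(|B|)\Big),\qquad|e_\gamma(b)|\le C\|\gamma\|_*\Phi(b).
\end{equation}
By~\eqref{eq:LP} with $\ell_0=1$, and by~\eqref{eq:scale} and~\eqref{eq:scale2}, we find $\|\varrho_g[B]\|_1\le C_g\|B\|_\cY^2$ and
\begin{equation}\label{eq:heat}
\|\varrho_{g_s}[B]\|_1\le C(1+\sqrt s)\|B\|_\cY^2.
\end{equation}
So~\eqref{eq:F} converges absolutely.

For $\chi=\1_{U_1}/|U_1|$ we have $I_\gamma(B)=\int r(B(x+\cdot))\,dx$. The function $r$ is continuous, and the majorant $C\|B\|^2_{L^{3/2}(x+U_4)}\in L^1(dx)$ depends continuously on $B\in\cY$. Therefore $I_\gamma$ is continuous on $\cY$. By dominated convergence in $\ell$ and $s$, so is~\eqref{eq:F}.

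Let now $A\in C_c^\infty$ be divergence-free. By~\cite[Prop.~6]{GLS}, the original energy equals $\pi^{-1}\int_\R\omega^2\tr T(\omega)\,d\omega$, with the trace-class operators
\[
T(\omega)=\sum_jc_j\Big(\frac1{\D_A^2+m_j^2+\omega^2}-\frac1{\D_0^2+m_j^2+\omega^2}\Big).
\]
We have $T(\omega)=\int_0^\infty w(s)e^{-s\omega^2}\big(g_s(\D_A)-g_s(\D_0)\big)ds$. On any ball, Tonelli's theorem applies to each of the two positive terms, and the free one has a finite trace. Together with~\eqref{eq:heat} this gives $\tr T(\omega)=\int_0^\infty w(s)e^{-s\omega^2}I_{g_s}(B)\,ds$. Integrating over $\omega$, we find~\eqref{eq:F}.

The curls of such potentials are dense among magnetic fields in $L^2$. They are then dense in $\cY$, because the mollifications of $B\in\cY$ lie in $L^2$ and converge to $B$ in $\cY$. This proves the proposition.

\subsubsection*{Step 5: Cancellation of the linear term}

Let $\gamma$ be admissible with $\widehat\gamma=0$ on $[-\frac14,\frac14]$. We normalize $\|\gamma\|_*=1$ and keep $\chi=\1_{U_1}/|U_1|$.

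The map $\beta\mapsto r'(B_0)(\curl\mathsf a\beta)$ extends $r'(B_0)$ to all of $L^{3/2}(U_4)$. It is represented by a function $k^0_{B_0}\in L^3(U_4)$. By~\eqref{eq:taylor}, $B_0\mapsto k^0_{B_0}$ is $C^1$ and bounded, with bounded derivative, and it vanishes at $B_0=0$. By the second identity in~\eqref{eq:sym}, the even part of $k^0_{B_0}$ also represents $r'(B_0)$ on $\cZ$. We may thus assume that $k^0_{B_0}$ is even.

We average once more and set $\bar r(B):=\int\chi(x)\,r(B(x+\cdot))\,dx$. This is a $C^2$ function of the restriction of $B$ to $U_5$, and
\[
\bar r(B_0)=e_\gamma(|B_0|),\qquad\int\bar r(B(x+\cdot))\,dx=I_\gamma(B).
\]
Its derivative at $B_0$ has the even kernel $k_{B_0}=\chi*k^0_{B_0}$, supported in $\overline{U_5}$. This kernel is $C^1$ in $B_0$ with values in $L^\infty$, and
\begin{equation}\label{eq:k}
k_0=0,\qquad\|k_{B_0}-k_{B_1}\|_\infty\le C\min(1,|B_0-B_1|).
\end{equation}
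By~\eqref{eq:taylor} and~\eqref{eq:Phi}, the remainder
\[
\mathcal R(B_0,\beta):=\bar r(B_0+\beta)-\bar r(B_0)-\int k_{B_0}\cdot\beta
\]
satisfies $|\mathcal R(B_0,\beta)|\le C\int_{U_5}\Phi(|\beta|)$.

For $B\in\cX$, put $\beta_x(y):=B(x+y)-B(x)$. Then
\[
\cE_\gamma(B)=\int\mathcal R(B(x),\beta_x)\,dx+\iint k_{B(x)}(y)\cdot\beta_x(y)\,dy\,dx.
\]
The double integral converges absolutely by~\eqref{eq:k}, since $\min(1,t)\,t'\le\Phi(t)+\Phi(t')$. The change of variables $(x,y)\mapsto(x+y,-y)$ reverses the sign of $\beta_x(y)$, and $k$ is even in $y$. Averaging the two expressions, we obtain
\begin{equation}\label{eq:identity}
\cE_\gamma(B)=\int\mathcal R(B(x),\beta_x)\,dx-\frac12\iint\big(k_{B(x+y)}-k_{B(x)}\big)(y)\cdot\beta_x(y)\,dy\,dx.
\end{equation}
Since $\min(1,t)\,t\le\Phi(t)$, both terms are bounded by $C\int\!\int_{U_5}\Phi(|\beta_x(y)|)\,dy\,dx$. Dropping the normalization, we have proved
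\begin{equation}\label{eq:onescale}
|\cE_\gamma(B)|\le C\|\gamma\|_*\,\Omega_1(B).
\end{equation}

\subsubsection*{Step 6: Proof of Theorems~\ref{thm:trace} and~\ref{thm:main}}

Let $B\in\cX$. We insert~\eqref{eq:LP} in $\cE_g(B)$, which is allowed by~\eqref{eq:apriori2}, \eqref{eq:scale2} and~\eqref{eq:LP2}. For $\ell_0\le1$ the first term contributes at most $C_g\ell_0\int\Phi(|B|)$. Letting $\ell_0\to0$, we get
\begin{equation}\label{eq:sum}
\cE_g(B)=\sum_{\ell\in2^\Z}\ell\,\cE_{\gamma_\ell}(B^{[\ell]}).
\end{equation}
By~\eqref{eq:onescale} this is at most $C_g\sum_\ell\ell(1+\ell)^{-6}\,\Omega_1(B)$ in modulus, which proves Theorem~\ref{thm:trace}.

Next, \eqref{eq:F}, \eqref{eq:scale} and the formula for $e_{g_s}$ give
\begin{equation}\label{eq:diff}
\cF(B)-\int\fPV(|B|)=\frac1{2\sqrt\pi}\int_0^\infty w(s)\,\cE_{g_1}(B^{[\sqrt s]})\,\frac{ds}{s^{3/2}}.
\end{equation}
By Theorem~\ref{thm:trace} and~\eqref{eq:scale2}, the right side is bounded by $C\Omega_1(B)$. Since $\Omega_1(B_\eps)=\eps^{-3}\Omega_\eps(B)$, this proves~\eqref{eq:main}. Translations are continuous in $L^2$ and $L^{3/2}$, so $\Omega_\eps(B)\to0$. Finally $\Phi(t)\le t^2$ gives $\Omega_\eps(B)\le\eps^2\|\nabla B\|_2^2$.

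\subsubsection*{Step 7: Proof of Theorem~\ref{thm:ren}}

Using $\Phi(t)\le t^2$ and Plancherel's theorem, we have
\[
|\cE_{g_1}(B^{[\sqrt s]})|\le C\sqrt s\sup_{|y|\le\sqrt s}\|B(\cdot+y)-B\|_2^2\le C\sqrt s\int(1-e^{-s|k|^2})|\widehat B(k)|^2dk.
\]
Recall Frullani's formula $\int_0^\infty e^{-sm^2}(1-e^{-s\alpha})\,ds/s=\log(1+\alpha/m^2)$. With~\eqref{eq:w} and~\eqref{eq:diff}, it gives~\eqref{eq:unif} for $\eps=1$. The general case follows from $\mathcal L_1(B_\eps)=\eps^{-3}\mathcal L_\eps(B)$.

Assume now that $\mathcal L_1(B)<\infty$. By dominated convergence, the right side of~\eqref{eq:diff} has a limit as $m_1\to\infty$, and this limit obeys the same bound.

The function $\fPV(b)-b^2\log\Lambda/(12\pi^2)$ is given by~\eqref{eq:EH} with $w(s)$ in place of $e^{-sm^2}$. We have $|t\coth t-1-t^2/3|\le Ct^2(1-e^{-t})$. Hence this function converges to $\fEH(b)$ as $m_1\to\infty$, and both are bounded by $Cb^2\log(1+b/m^2)$. All the remaining claims follow by dominated convergence once we know that $\int|B|^2\log(2+|B|)<\infty$.

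This is a logarithmic Sobolev embedding, whose proof we recall. The part of $B$ with frequencies $|k|\le c(\lambda/\|B\|_2)^{2/3}$ is bounded by $\lambda/2$, for a small universal $c$. Therefore
\[
\int_{|B|>\lambda}|B|^2\le4\int_{|k|>c(\lambda/\|B\|_2)^{2/3}}|\widehat B|^2.
\]
It suffices to integrate this against $d\lambda/\lambda$ on $(1,\infty)$.

\subsubsection*{Step 8: Proof of Theorem~\ref{thm:grad}}

Let $B\in H^1$ and let $\gamma$ be as in Step~5. The quotients $d_\eps(x,y):=(B(x+\eps y)-B(x))/\eps$ converge to $(y\cdot\nabla)B(x)$ in $L^2(\R^3\times U_5)$. We apply~\eqref{eq:identity} to $tB_\eps$ and rescale $x$, which gives
\begin{multline*}
\frac\eps{t^2}\cE_\gamma(tB_\eps)=\int\frac{\mathcal R\big(tB(x),t\eps d_\eps(x,\cdot)\big)}{t^2\eps^2}\,dx\\
-\frac12\iint\frac{k_{tB(x)+t\eps d_\eps(x,y)}(y)-k_{tB(x)}(y)}{t\eps}\cdot d_\eps(x,y)\,dy\,dx.
\end{multline*}
The two integrands are bounded by $C\|\gamma\|_*\int_{U_5}|d_\eps|^2dy$ and $C\|\gamma\|_*|d_\eps|^2$, respectively.

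Let $(t,\eps)\to(t_0,0)$ with $t\ne0$, where $t_0\in\R$ is arbitrary. Along subsequences the integrands converge almost everywhere, since $\bar r$ is $C^2$ and $k$ is $C^1$. The majorants converge in $L^1$. Hence the whole expression tends to $\int q^\gamma_{t_0B}(\nabla B)$, where
\[
q^\gamma_{B_0}(\Xi):=\frac12\bar r''(B_0)[\Xi y,\Xi y]-\frac12\int\big(\partial_{B_0}k_{B_0}(y)\,\Xi y\big)\cdot\Xi y\,dy.
\]
This form is continuous in $B_0$ and bounded by $C\|\gamma\|_*|\Xi|^2$.

We insert this in~\eqref{eq:sum} and~\eqref{eq:diff}, with $g=g_1$. Dominated convergence applies, thanks to~\eqref{eq:onescale} and $\|\nabla B^{[\ell]}\|_2^2=\ell^3\|\nabla B\|_2^2$. We obtain
\begin{equation}\label{eq:joint}
\frac1{t^2\eps^2}\Big(\eps^3\cF(tB_\eps)-\int\fPV(|tB|)\Big)\longrightarrow\int q_{t_0B}(\nabla B),
\end{equation}
with the bounded continuous family
\[
q_{B_0}:=\frac1{2\sqrt\pi}\int_0^\infty w(s)\sum_{\ell\in2^\Z}\ell^4q^{\gamma_\ell}_{\ell^2sB_0}\,ds.
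\]
The case $t=t_0=1$ is the claimed expansion.

For $t_0=0$ we may compute the joint limit by letting $t\to0$ first. The function $\fPV(b)/b^2$ is bounded and tends to $M(0)/(8\pi)$ at the origin. By~\eqref{eq:GHLS}, the left side of~\eqref{eq:joint} thus tends to
\[
\frac1{8\pi\eps^2}\int\big(M(\eps k)-M(0)\big)|\widehat B(k)|^2dk.
\]
We have $|M(k)-M(0)|\le C|k|^2$ and $M(k)-M(0)\sim-\frac{|k|^2}{15\pi}\sum_jc_jm_j^{-2}$ at the origin. Letting $\eps\to0$ gives the value of $\int q_0(\nabla B)$.\qed

\section{The uniform local estimate: proof of Proposition~\ref{prop:local}}\label{sec:local}

After a rotation we may assume that $B_0=be_3$ with $b\ge0$. We use the notation
\begin{gather*}
\kappa=\max(1,b),\qquad\delta=\|a\|_\cW,\qquad\beta=\curl a,\qquad P=\tfrac12(1-\sigma_3),\\
H=\D_{A_0},\qquad\D=H-\sigma\cdot a,\qquad R(z)=(\D-z)^{-1},\\
L_0=\big((p-A_0)^2+\kappa\big)^{1/2},\qquad L=\big((p-A_0-a)^2+\kappa\big)^{1/2}.
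\end{gather*}
Let $\nu(z)=(1+|z|)(1+|\Im z|^{-1})$. We write $X\lesssim Y$ if $X\le C\nu(z)^nY$, with $C$ and $n$ independent of $b$, $a$ and $z$. The letter $R$ stands for any of the resolvents at $z$, $\bar z$ or $\pm i$.

For any potential $A$ we have the diamagnetic Sobolev inequality $\|\psi\|_6\le C\|(p-A)\psi\|_2$. We also have the magnetic Cwikel-Lieb-Rozenblum (CLR) inequality~\cite{AHS}: for $V\ge0$, the operator $(p-A)^2-V$ has at most $C\int V^{3/2}$ negative eigenvalues, with $C$ universal. By the Birman-Schwinger principle, $fL_0^{-1}$ has at most $C\tau^{-3}\|f\|_3^3$ singular values above $\tau$. Hence
\begin{equation}\label{eq:cwikel}
\|fL_0^{-1}\|\le\|fL_0^{-1}\|_{\gS_4}\le C\|f\|_3.
\end{equation}

Since $a\in L^3$, the operators $\D$, $H$, $L$ and $L_0$ have the same domain. In the sense of forms,
\begin{equation}\label{eq:square}
\D^2=L^2-\kappa-b\sigma_3-\sigma\cdot\beta.
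\end{equation}
If $b\ge1$, let $E$ be the projection onto the lowest Landau band of $H$. If $b<1$, let $E=0$. Put $Q=1-E$. As recalled in Appendix~\ref{sec:app}, $E$ acts in the variables $x_\perp=(x_1,x_2)$ and the spin only, it commutes with $H$ and $L_0$, and
\begin{gather}
HE=p_3E,\qquad L_0^2Q\le2(H^2+1)Q,\qquad\|P(H+i)^{-1}\|\le\sqrt{2/\kappa},\label{eq:landau}\\
\int_\R\big\|E|f(\cdot,x_3)|^2E\big\|_{\gS_2(L^2(\R^2,\C^2))}\,dx_3\le C\kappa^{1/2}\|\nabla f\|_{3/2}^2\label{eq:toeplitz}
\end{gather}
for $f\in W^{1,3/2}(\R^3)$.

\subsection{Three bounds on the resolvent}

\begin{lemma}[Number of states]\label{lem:count}
For $\eta\in C_c^\infty$ and all $a\in\cW$,
\[
\|\eta R(i)\|_{\gS_4}^4\le C_\eta\,\kappa(1+\delta^{3/2}).
\]
\end{lemma}

\begin{proof}
We may assume that $0\le\eta\le1$. Let $n(\tau)$ be the number of singular values of $\eta R(i)$ above $\tau\in(0,1)$. For $\xi\ge1$ we have $(\D^2+1)^{-1}\le\xi^2(\D^2+\xi^2)^{-1}$. So $n(\tau)$ is at most the number of negative eigenvalues of $\D^2+\xi^2-\xi^2\tau^{-2}\eta^2$.

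If $\delta\ge\kappa^{1/3}$, take $\xi^2=\kappa$. By~\eqref{eq:square}, $\D^2+\kappa\ge(p-A_0-a)^2-|\beta|$. The CLR inequality gives
\[
n(\tau)\le C(\delta^{3/2}+\kappa^{3/2}\tau^{-3})\le C\kappa\delta^{3/2}\tau^{-3}.
\]

If $\delta\le\kappa^{1/3}$, take $\xi=1+\delta$ and $V=|a|^2+\xi^2\tau^{-2}\eta^2$. Since $\D^2\ge\frac12H^2-|a|^2$, it suffices to count the negative eigenvalues of $H^2+\xi^2-2V$. By~\eqref{eq:landau},
\[
(H^2+\xi^2)^{-1}\le E(p_3^2+\xi^2)^{-1}+2L_0^{-2}.
\]
We apply the Birman-Schwinger principle. The first term contributes a trace at most $C\kappa\xi^{-1}\int V$, and the second is handled by the CLR inequality. Since $\|a\|_2+\|a\|_3\le C\delta$ and $\xi^3\le8\kappa$, we find
\[
n(\tau)\le C\Big(\frac\kappa\xi\int V+\int V^{3/2}\Big)\le C(\kappa\xi+\xi^3)\tau^{-3}\le C\kappa(1+\delta)\tau^{-3}.
\]
In both cases we conclude with $\|\eta R(i)\|_{\gS_4}^4=4\int_0^1\tau^3n(\tau)\,d\tau$.
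\end{proof}

The next estimate does not follow from a Neumann series, because $\|a(H+i)^{-1}\|$ need not be small for large $b$. We use instead the conservation of the current along the field.

\begin{lemma}[Critical perturbations]\label{lem:crit}
There is a universal $\delta_0>0$ such that, for $\delta\le\delta_0$ and $f\in W^{1,3/2}(\R^3)$,
\[
\|fR\|_{\gS_4}\lesssim\kappa^{1/4}\|\nabla f\|_{3/2}.
\]
\end{lemma}

\begin{proof}
It is enough to treat $R=(\D+i)^{-1}$. Let $\|(\D+i)\psi\|=1$, and set $u=E\psi$, $v=Q\psi$. Put
\[
S=\sup_{x_3}\|u(\cdot,x_3)\|_{L^2(\R^2)},\qquad X=\|(H+i)v\|.
\]
The number $S$ is finite because $p_3u\in L^2$. By~\eqref{eq:toeplitz}, \eqref{eq:cwikel} and~\eqref{eq:landau},
\[
\||a|u\|\le C\delta\kappa^{1/4}S,\qquad\||a|v\|\le C\delta X,\qquad\|v\|\le C\kappa^{-1/2}X.
\]
From $(H+i)v=Q(\D+i)\psi+Q\sigma\cdot a\psi$ we get, for $\delta_0$ small,
\begin{equation}\label{eq:X}
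X\le2+C\delta\kappa^{1/4}S.
\end{equation}

On the other hand, $p_3u=E(\D\psi+\sigma\cdot a\,u+\sigma\cdot a\,v)$, and
\[
\frac d{dx_3}\|u\|^2_{L^2(\R^2)}=-2\Im\langle u,p_3u\rangle_{L^2(\R^2)}.
\]
The term $\langle u,\sigma\cdot a\,u\rangle_{L^2(\R^2)}$ is real and drops out. Integrating in $x_3$ and using~\eqref{eq:X}, we find
\[
S^2\le2\|u\|\,\|\D\psi\|+2\||a|u\|\,\|v\|\le2+C\delta S+C\delta^2S^2.
\]
For $\delta_0$ small this gives $S\le C$, and then $X\le C\kappa^{1/4}$.

The bound on $X$ implies $\|L_0QR\|\le C\kappa^{1/4}$. With~\eqref{eq:cwikel} we obtain $\|fQR\|_{\gS_4}\le C\kappa^{1/4}\|f\|_3$. The bound on $S$ says that the maps $J_{x_3}:\phi\mapsto(ER\phi)(\cdot,x_3)$ are uniformly bounded from $L^2(\R^3)$ to $L^2(\R^2)$. By~\eqref{eq:toeplitz},
\[
\|fER\|_{\gS_4}^2=\Big\|\int J_{x_3}^*E|f(\cdot,x_3)|^2EJ_{x_3}\,dx_3\Big\|_{\gS_2}\le C\kappa^{1/2}\|\nabla f\|_{3/2}^2.\qedhere
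\]
\end{proof}

\begin{lemma}[The opposite spin]\label{lem:spin}
For all $a\in\cW$ and $T\in\gS_2$,
\[
\|PRT\|_{\gS_2}\lesssim\kappa^{-1/2}\|T\|_{\gS_2}+\delta^{3/4}\|T\|.
\]
\end{lemma}

\begin{proof}
This is clear if $b<1$, so let $\kappa=b\ge1$. Set $K=L^{-1}(\sigma\cdot\beta)L^{-1}$. By~\eqref{eq:square}, every $\psi$ in the domain of $\D$ satisfies
\[
L\psi=(\D L^{-1})^*\D\psi+2bL^{-1}(1-P)\psi+KL\psi.
\]
We have $\|\D L^{-1}\|\le\sqrt3$ and $L\ge\sqrt b$, and $L$ commutes with $P$. Hence
\begin{align}
\sqrt b\,\|P\psi\|&\le\sqrt3\|\D\psi\|+\|KL\psi\|,\label{eq:s1}\\
\|L\psi\|&\le\sqrt3\|\D\psi\|+2\sqrt b\,\|\psi\|+\|KL\psi\|.\label{eq:s2}
\end{align}

By the CLR inequality, $K$ has at most $C(\delta/\tau)^{3/2}$ eigenvalues of modulus larger than $\tau$. We split its spectrum at $\pm\frac12$ and write $K=K_1+K_2$, with
\[
\operatorname{rank}K_1\le C\delta^{3/2},\qquad\|K_2\|\le\tfrac12,\qquad\|K_2\|_{\gS_2}^2\le C\delta^{3/2}.
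\]
Let $Y=RT$, and let $F$ be the orthogonal projection onto the kernel of $K_1LY$. The rank of $1-F$ is at most $C\delta^{3/2}$, so $\|Y(1-F)\|_{\gS_2}\lesssim\delta^{3/4}\|T\|$. On the range of $YF$ we have $KL\psi=K_2L\psi$. Then~\eqref{eq:s2} gives $\|LYF\|\lesssim\sqrt b\,\|T\|$, and~\eqref{eq:s1} gives
\[
\sqrt b\,\|PYF\|_{\gS_2}\le\sqrt3\|\D Y\|_{\gS_2}+\|K_2\|_{\gS_2}\|LYF\|\lesssim\|T\|_{\gS_2}+\sqrt b\,\delta^{3/4}\|T\|.\qedhere
\]
\end{proof}

\subsection{Resolvent expansion and Ward identity}

Let $G$ be a Schwartz function. The Helffer-Sj\"ostrand formula~\cite[Chap.~2]{Dav}, applied to $(\lambda-i)^{25}G(\lambda)$, gives
\begin{equation}\label{eq:HS}
G(\D)=\int_\C R(i)^{25}R(z)\,d\mu_G(z).
\end{equation}
For any prescribed $n$, the measure $\mu_G$ can be chosen, independently of $\D$, so that $\int\nu^nd|\mu_G|$ is bounded by a Schwartz seminorm of $G$. Bounds of the type $\lesssim$ can therefore be integrated.

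We call \emph{block} a nonempty product of resolvents. A block is \emph{long} if it has at least six factors. Differentiating the integrand in~\eqref{eq:HS} $j$ times with respect to $\D$ produces finitely many \emph{words}
\begin{equation}\label{eq:word}
\chi\,\cB_0V_1\cB_1\cdots V_j\cB_j\,\1_{U_1},
\end{equation}
where the $V_i$ are the directions of differentiation and the $\cB_i$ are blocks. There are $26+j$ resolvents in total, so one block is long if $j\le4$. In our words, at most one $V_i$ is a constant matrix. The others are of the form $\sigma\cdot a_i$ with $a_i\in\cW$. Each block thus has a neighbor which vanishes outside $U_4$.

We apply~\eqref{eq:comm} to the first resolvent of a long block $\cB$, and then~\eqref{eq:four} and Lemma~\ref{lem:count} to the following ones, except for the last. This gives
\begin{equation}\label{eq:long}
\1_{U_4}\cB=\1_{U_4}R\,T\,R,\qquad\|T\|\lesssim1,\qquad\|T\|_{\gS_1}\lesssim\kappa(1+\delta^{3/2}).
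\end{equation}
By taking adjoints, the same holds with $\1_{U_4}$ on the right. So in each word we may replace one long block by $RTR$.

We first check the regularity of $h$, with constants that may depend on $b$ and $a$. By~\eqref{eq:square} and Sobolev's inequality, $\|a_iR\|\le C\nu(z)\|a_i\|_\cW$, locally uniformly in $a\in\cW$. By~\eqref{eq:long}, every word is then trace-class, with a norm at most $C\nu(z)^n\prod_i\|a_i\|_\cW$. The resolvent identity expresses the variation of a word as a sum of words with one more insertion, in which each block belongs to one of the two operators. Hence the words with $j\le3$ are locally Lipschitz in $a$ for the trace norm. It follows that $h$ is $C^2$ and that its derivatives are obtained by differentiating the resolvents.

Assume now that $\gamma=G'$. For a constant Hermitian matrix $V$, let
\[
\mathcal I(V):=\frac d{du}\Big|_{u=0}\tr\big(\chi\,G(\D+uV)\1_{U_1}\big).
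\]
We only need $V=1$ and $V=\sigma_3$, for which the argument just given applies. It shows that $\mathcal I(V)$ is an integral of traces of words with $j=1$, and these are linear in $V$. Clearly $\mathcal I(1)=h(a)$. On the other hand $\D+u\sigma_3=e^{-iux_3}\D e^{iux_3}$, and $e^{iux_3}$ commutes with $\chi$ and $\1_{U_1}$. So $\mathcal I(\sigma_3)=0$. Subtracting, we obtain the Ward identity
\begin{equation}\label{eq:ward}
\boxed{h(a)=-2\int_\C\sum\tr\big(\chi\,\cB_0\,P\,\cB_1\1_{U_1}\big)\,d\mu_G(z),}
\end{equation}
where the sum has $26$ terms.

\subsection{Large perturbations}

We prove~\eqref{eq:large}. Consider a word in~\eqref{eq:ward} in which $\cB_1$ is long; the other case is symmetric. We replace $\cB_1$ by $RTR$. By polar decomposition, $T=T_1T_2$ with $\|T_i\|\lesssim1$ and $\|T_i\|^2_{\gS_2}\lesssim\kappa(1+\delta^{3/2})$. By cyclicity the trace equals
\[
\tr\big[(PRT_1)(T_2R\,\chi\,\cB_0P)\big].
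\]
The adjoint of the second factor has the form $PRT_3$, where $T_3$ obeys the same bounds as $T_2$. By Lemma~\ref{lem:spin}, both factors have Hilbert-Schmidt norm $\lesssim(1+\delta^{3/2})^{1/2}$. This proves~\eqref{eq:large} when $\gamma=G'$.

When $B_0=0$ we have $\kappa=1$. Then~\eqref{eq:large} follows directly from~\eqref{eq:long} and from~\eqref{eq:HS} applied to $\gamma$.

\subsection{Small perturbations}

We prove~\eqref{eq:small}. Let $\delta\le\delta_0$ and $\gamma=G'$. By~\eqref{eq:ward}, the first two derivatives of $h$ are integrals of traces of words with one insertion $P$ and one or two insertions $\sigma\cdot a_i$. We may assume $\|a_i\|_\cW=1$. We replace a long block by $RTR$. Interpolating in~\eqref{eq:long}, we have
\begin{equation}\label{eq:T}
\|T\|_{\gS_{4/k}}\lesssim\kappa^{k/4},\qquad k=0,\dots,4.
\end{equation}

We write $P=P^2$ and attach to $P$ its two neighboring resolvents. To each $\sigma\cdot a_i$ we attach the neighboring resolvent on the side away from $P$. No resolvent is used twice. For instance, one of the words is grouped as
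\[
\chi\,(\cB_0\,\sigma\cdot a_1)(\cB_1P)(P\cB_2)(\sigma\cdot a_2\,\cB_3)\1_{U_1}.
\]
By Lemma~\ref{lem:crit}, the factors $\sigma\cdot a_iR$ and $R\,\sigma\cdot a_i$ have $\gS_4$ norm $\lesssim\kappa^{1/4}$. Next,
\[
PR(z)=P(H+i)^{-1}\big(1+(z+i)R(z)+\sigma\cdot a\,R(z)\big).
\]
By~\eqref{eq:landau} and Lemma~\ref{lem:crit}, this equals $\kappa^{-1/2}(Y_0+Y_1)$ with $\|Y_0\|\lesssim1$ and $\|Y_1\|_{\gS_4}\lesssim\kappa^{1/4}$. The same is true for $RP$.

After expanding, the word is $\kappa^{-1}$ times a sum of four products. Each product consists of $T$, of some number $l\le4$ of factors with $\gS_4$ norm $\lesssim\kappa^{1/4}$, and of operators with norm $\lesssim1$. We use H\"older's inequality and~\eqref{eq:T} with $k=4-l$. The trace norm of the word is then
\[
\lesssim\kappa^{-1}\,\kappa^{l/4}\,\kappa^{(4-l)/4}=1.
\]
This proves~\eqref{eq:small} when $\gamma=G'$. When $B_0=0$ we differentiate~\eqref{eq:HS} for $\gamma$ instead. There is no insertion $P$, but $\kappa=1$, and the same estimate applies.\qed

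\section{Zero modes: proof of Theorem~\ref{thm:counter}}\label{sec:counter}

We need two consequences of locality. In~\eqref{eq:LP} with $\ell_0=1$, the density of the term at scale $\ell$ depends only on the field within distance $4\ell$. The $L^1$ norms of these densities are summable, uniformly on bounded subsets of $\cY$. This gives the following.

\begin{itemize}
\item[(a)] As $\rho\to\infty$, $\int_{|x|>\rho}|\varrho_g[B]|\to0$, uniformly for $B$ supported in $U_2$ and bounded in $\cY$.
\item[(b)] If $B,B'\in\cY$ have compact support, then $\cF(B+B'(\cdot-x_0))\to\cF(B)+\cF(B')$ as $|x_0|\to\infty$.
\end{itemize}

For (b), each scale is exactly additive when $|x_0|$ is large, and one concludes by dominated convergence in $\ell$ and $s$.

\begin{lemma}[Energy of a concentrated zero mode]\label{lem:bubble}
There are $c>0$ and fields $B_{(r)}\in C_c^\infty(U_2)$, $0<r<1$, bounded in $L^{3/2}$, such that
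\[
\lim_{r\to0}\int\Psi(|B_{(r)}|)=0,\qquad\liminf_{r\to0}\cF(B_{(r)})>c.
\]
\end{lemma}

\begin{proof}
Loss and Yau~\cite{LY} found a smooth potential $A_*$ and a normalized $\psi_*\in H^1$ such that
\[
\D_{A_*}\psi_*=0,\qquad|A_*|=\frac3{1+|x|^2},\qquad|\curl A_*|=\frac{12}{(1+|x|^2)^2}.
\]
Let $\zeta\in C_c^\infty(U_2)$ equal $1$ on $U_1$. Put
\[
A_r=\zeta\,r^{-1}A_*(\cdot/r),\qquad B_{(r)}=\curl A_r,\qquad\psi_r=r^{-3/2}\psi_*(\cdot/r).
\]
The fields $B_{(r)}$ are bounded in $L^{3/2}$ and tend to $0$ almost everywhere. For any $\eta>0$ we have $\Psi(t)\le\eta t^{3/2}$ for large $t$. Bounded convergence on $U_2$ then gives $\int\Psi(|B_{(r)}|)\to0$.

We have $\|\D_{A_r}\psi_r\|\le Cr$. Hence $u_r:=\1(|\D_{A_r}|\le\sqrt r)\psi_r$ satisfies $\|u_r-\psi_r\|\to0$, and
\[
\Gamma_r:=e^{-s\D_{A_r}^2}-e^{-sr}|u_r\rangle\langle u_r|\ge0.
\]
Since $\|A_r\|_2\to0$, we have $\D_{A_r}\to\D_0$ in the strong resolvent sense. Also $u_r\rightharpoonup0$, so $\Gamma_r\to e^{-s\D_0^2}$ weakly. For any $\rho>0$, Fatou's lemma for traces gives
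\[
\liminf_{r\to0}\tr\big(\1_{U_\rho}\Gamma_r\1_{U_\rho}\big)\ge\tr\big(\1_{U_\rho}e^{-s\D_0^2}\1_{U_\rho}\big).
\]
As $\|\1_{U_\rho}u_r\|\to1$, this means that $\liminf\int_{U_\rho}\varrho_{g_s}[B_{(r)}]\ge1$. By (a), we get $\liminf I_{g_s}(B_{(r)})\ge1$ for every $s>0$. Finally \eqref{eq:F}, \eqref{eq:heat} and Fatou's lemma give
\[
\liminf_{r\to0}\cF(B_{(r)})\ge\frac1{2\sqrt\pi}\int_0^\infty w(s)\frac{ds}{s^{3/2}}>0.\qedhere
\]
\end{proof}

We now construct by induction fields $B^n\in C_c^\infty$ and numbers $\eps_n\to0$, starting from $B^0=0$. Suppose that $B^{n-1}$ and $\eps_1,\dots,\eps_{n-1}$ are given. For a small $\eps<1/n$, let $N=\lceil\eps^{-7/2}\rceil$. Choose $r$ so small that
\[
\cF(B_{(r)})>c\qquad\text{and}\qquad N\eps^3\int\Psi(|B_{(r)}|)\le2^{-n}.
\]
Set
\[
B^n=B^{n-1}+\sum_{i=1}^NB_{(r)}\Big(\frac{\cdot-x_i}\eps\Big).
\]
We take the points $x_i$ outside $U_n$, far from each other and far from the support of $B^{n-1}$. By (b), they can be chosen so that
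\[
\eps^3\cF(B^n_\eps)\ge\eps^3\cF(B^{n-1}_\eps)+c\,\eps^{-1/2}-1.
\]
The first term on the right stays bounded as $\eps\to0$, by Theorem~\ref{thm:main}. Each new term of $B^n$ has $L^{3/2}$ norm at most $C\eps^2$, and these terms meet different unit cubes. Hence
\[
\|B^n-B^{n-1}\|_\cY^2\le CN\eps^4\le C\eps^{1/2}.
\]
Using the continuity of $\cF$ and of dilations on $\cY$, we can therefore fix $\eps=\eps_n$ so small that
\begin{gather*}
\eps_n^3\cF(B^n_{\eps_n})\ge n+1,\qquad\|B^n-B^{n-1}\|_\cY\le2^{-n},\\
\eps_k^3\big|\cF(B^n_{\eps_k})-\cF(B^{n-1}_{\eps_k})\big|\le2^{-n}\quad\text{for }k<n.
\end{gather*}
The sequence $B^n$ converges in $\cY$ to a field $B$, which is smooth because the sum is locally finite. It satisfies $\int\Psi(|B|)\le1$ and $\eps_n^3\cF(B_{\eps_n})\ge n$ for all $n$.\qed

\appendix
\section{Landau levels and local potentials}\label{sec:app}

\subsubsection*{Proof of~\eqref{eq:landau} and~\eqref{eq:toeplitz}}
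Write $H=H_\perp+\sigma_3p_3$. Then $H^2=H_\perp^2+p_3^2$ and $L_0^2=H^2+b\sigma_3+\kappa$. If $b<1$ we have $L_0^2\le H^2+2$, and all the claims are immediate.

Let $b\ge1$. The spectrum of $H_\perp^2$ is $\{0,2b,4b,\dots\}$, and $E$ is the projection onto its kernel. This kernel has spin $\sigma_3=1$ and density $b/(2\pi)$ in the plane. Hence $HE=p_3E$ and $P=PQ$. On the range of $Q$ we have $H^2\ge2b$, so that $L_0^2\le H^2+2b\le2H^2$. This proves~\eqref{eq:landau}.

In the plane, $\|E|f|^2E\|_{\gS_2}\le(b/2\pi)^{1/2}\|f\|^2_{L^4(\R^2)}$. By the inequalities of H\"older and Sobolev,
\[
\|f\|_{L^4(\R^2)}^2\le\|f\|_{L^6(\R^2)}\|f\|_{L^3(\R^2)}\le C\|\nabla f\|_{L^{3/2}(\R^2)}\|f\|_{L^3(\R^2)}.
\]
The integral of the right side over $x_3$ is at most $C\|\nabla f\|_{3/2}\|f\|_3\le C\|\nabla f\|_{3/2}^2$. This proves~\eqref{eq:toeplitz}.

\subsubsection*{Construction of $\mathsf a$}
For $\beta\in L^{3/2}(U_4)$, let $a_1=\curl(-\Delta)^{-1}(\1_{U_4}\beta)$. It belongs to $W^{1,3/2}(U_4)$ by the Calder\'on-Zygmund inequality. Let $v$ be the convolution of $\1_{U_4}(\beta-\curl a_1)$ with a radial mollifier supported in $U_{1/4}$. Let $\zeta\in C_c^\infty(U_4)$ equal $1$ on $U_3$, and put
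\[
\mathsf a\beta(x):=\zeta(x)\Big(a_1(x)-x\times\int_0^1v(tx)\,t\,dt\Big).
\]
This defines a bounded linear map into $\cW$. If $\dive\beta=0$ in $U_4$, then $\beta-\curl a_1$ is the gradient of a harmonic function in $U_4$. It is thus divergence-free, and it equals $v$ on $U_3$ by the mean value property. Poincar\'e's formula then gives $\curl\mathsf a\beta=\beta$ on $U_3$.

\end{document}
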